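\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Prim}{\mathit{Prim}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
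\DeclareMathOperator{\Sp}{Sp}

\title[The zeta function of the Dwork sextic]{Meromorphic continuation and functional equation for the zeta function of the Dwork sextic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the zeta function of every smooth fourfold
$$a_1X_1^6+\dots+a_6X_6^6=6b\,X_1X_2\cdots X_6$$
over a totally real field has meromorphic continuation and satisfies the expected functional equation. Six is the first degree in which the Dwork family has pieces of cohomology with infinite monodromy and a repeated Hodge--Tate number. We identify these pieces with Asai representations attached to elliptic curves, and prove that they are potentially automorphic.
\end{abstract}
\maketitle

\section{Introduction}

Harris, Shepherd-Barron and Taylor \cite{hsbt} proved the potential automorphy of one piece of the cohomology of the Dwork hypersurface
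\begin{equation}\label{dwork}
X_1^N+\dots+X_N^N=Nt\,X_1\cdots X_N,
\end{equation}
namely the piece fixed by the diagonal symmetries, for $N$ odd and $t\in\Q-\Z[1/N]$. Barnet-Lamb \cite{bl} treated the other pieces when $N=5$, and so continued the whole zeta function of the quintic for $t\in\Q-\Z[1/10]$. The theorems of \cite{blggt} and of Patrikis and Taylor \cite{pt} have since made the condition on $t$ unnecessary. Combined with the tables of \cite{bl}, they cover every smooth Dwork quintic over a totally real field. The degrees $3$ and $4$ are governed by elliptic curves; see \cite{es} for the latter.

These potential automorphy theorems need distinct Hodge--Tate numbers. In \cite[\S5.2]{bl} it is shown that this condition fails for $N=6$, and the failure is given as the reason why the method is unlikely to go beyond the quintic. Here we settle the case $N=6$, with no condition on $t$ other than smoothness. More generally, we consider
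\begin{equation}\label{general}
a_1X_1^N+\dots+a_NX_N^N=Nb\,X_1\cdots X_N,\qquad z:=\frac{b^N}{a_1\cdots a_N}\neq1,
\end{equation}
with all $a_i\neq0$. Our main result, Theorem \ref{main}, is that \emph{for $3\le N\le6$ every such hypersurface over a totally real field satisfies the Hasse--Weil conjecture, with the predicted local factor at every place. The same holds over a CM field if $z$ is totally real.} We do not prove the conjecture for $N\ge7$.

Up to permutation of the variables, two pieces of the sextic cause difficulty. Both have Hodge--Tate numbers $\{1,2,2,3\}$. Their monodromy is irreducible, so they have no smaller summands, but they do factor as tensor products. We show that they are twists of Asai representations of two-dimensional systems over the quadratic algebras generated by $\sqrt{1-z}$ and $\sqrt{1-1/z}$. The proof uses Katz's description of the family \cite{k} and rigidity. It is an $l$-adic counterpart of the product formulas of Orr and Bailey \cite{bailey}. Asai $L$ functions have been recognized in other hypergeometric motives in \cite{dpvz}.

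Even for rational $t\neq0$ one of the two quadratic algebras is imaginary, and over a general totally real field they can have mixed signature. We therefore use the modularity lifting theorem of Boxer, Calegari, Gee and Pilloni \cite{bcgp}, and we inherit its reliance on Arthur's classification for $\GSp_4$. Those authors prove potential modularity for elliptic curves over quadratic extensions of totally real fields. One of our curves is only isogenous to its conjugates over such an extension, so we adapt their argument. The closest earlier adaptation is that of Gu \cite{gu}, who treats abelian varieties with such descent data in order to study K3 surfaces of Picard rank at least $17$. We prove the version that we need in full, including descent to intermediate fields and compatibility at the bad places.

\section{The families and their $L$ functions}

Fix $N\ge3$ and put $n=N-2$. Over $U=\A^1_\Q-\{0,1\}$ consider the smooth family
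$$Y_z:\quad z^{-1}X_1^N+X_2^N+\dots+X_N^N=N\,X_1\cdots X_N .$$
When $z=t^N$, rescaling $X_1$ turns this into (\ref{dwork}). Let $\Prim$ be the lisse $\Qbar_l$-sheaf on $U$ given by the primitive cohomology in degree $n$. The rest of the cohomology of a smooth hypersurface is a sum of powers of the cyclotomic character $\eps_l$.

We follow the conventions of \cite{blggt}. Thus $\eps_l^{-1}$ has Hodge--Tate number $1$, and a CM field $k$ may be totally real. We write $k^+$ for its maximal totally real subfield. We regard $\Qbar$ as a subfield of $\C$. By a \emph{system} over a number field $k$ we mean a family $V=(V_\iota)$ of representations of $G_k$, indexed by the primes $l$ and the isomorphisms $\iota:\Qbar_l\to\C$, whose semisimplifications form a pure weakly compatible system \cite[\S5.1]{blggt}. We say that $V$ \emph{satisfies} (HW) if the following two conditions hold.
\begin{enumerate}
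\item For each finite place $\fv$, the Weil--Deligne representation $\iota\WD(V_\iota|_{G_{k_\fv}})^{\mathrm{F\text{-}ss}}$ is pure and is independent of $(l,\iota)$ with $\fv\nmid l$.
\item The completed $L$ function has meromorphic continuation to $\C$, and
$$\Lambda(V,s)=\varepsilon(V,s)\Lambda(V^\vee,1-s).$$
\end{enumerate}
The parameters at infinity are those given by Serre's recipe \cite{serre1} from the Hodge--Tate numbers and the traces of complex conjugations.

Property (HW) is preserved by direct sums, induction and Tate twists. An extension of pure Weil--Deligne representations of the same weight is pure, and a pure Frobenius semisimple one is determined by its semisimplification \cite[Lemma 1.4]{ty}. Hence (HW) depends only on the semisimplification of $V$. It holds for algebraic Hecke characters and Artin representations, by Hecke and Brauer. It also holds in the following case.

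\begin{theorem}[Corollary 2.2 of \cite{pt}]\label{PT}
A totally odd, polarizable system over a CM field, with distinct Hodge--Tate numbers at every embedding, satisfies \textup{(HW)}.
\end{theorem}

\section{Sorting the pieces of the cohomology}

The group scheme $\Gamma=\{\zeta\in\mu_N^N:\prod\zeta_i=1\}/\mu_N$ acts on (\ref{general}) by scaling the coordinates. Its characters are the classes $v=[(v_1,\dots,v_N)]$ of vectors in $(\Z/N\Z)^N$ with sum zero, modulo $(1,\dots,1)$. If $v$ has order $d$, the eigensheaf $\Prim_v$ is defined over $\Q(\mu_d)$. Its fibres are systems, by the Lefschetz trace formula and the Weil conjectures.

Suppose that $Y/F$ is given by (\ref{general}) with $b\ne0$. A diagonal change of coordinates identifies $Y$ with $Y_z$ over $\Qbar$, so $Y$ is the twist of $Y_z$ by a cocycle with values in $\Gamma$. Therefore
\begin{equation}\label{decomp}
H^n_{\mathrm{prim}}(Y)\cong\bigoplus_v\Ind_{G_{F(\mu_d)}}^{G_F}(\Prim_{v,z}\otimes\chi_v),
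\end{equation}
where $v$ runs over representatives of the $G_F$-orbits and $\chi_v$ is a character of order dividing $d$. For the same reason, permuting the $v_i$ changes $\Prim_{v,z}$ only by such a character.

We use two results of Katz \cite[Lemma 3.1 and Theorem 5.3]{k}.
\begin{itemize}
\item Each representative of $v$ with entries $\tilde v_i\in\{1,\dots,N-1\}$ contributes one Hodge--Tate number $\frac1N\sum\tilde v_i-1$ to $\Prim_v$, and there are no others. At the other embeddings of $\Q(\mu_d)$ one multiplies $v$ by a unit.
\item Choose a representative of $v$, and let $m_j$ be the number of its entries equal to $j$. Put $e(x)=e^{2\pi ix}$. After pullback by $z=t^N$, the sheaf $\Prim_v$ becomes geometrically isomorphic to the pullback of a hypergeometric local system $\cH$ on $U$. The monodromy of $\cH$ at $1$ is a pseudoreflection, and its characteristic polynomials at $0$ and $\infty$ are
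\begin{equation}\label{katz}
\prod_{m_j=0}\bigl(T-e(\pm j/N)\bigr),\qquad\prod_{m_j\ge1}\bigl(T-e(\mp j/N)\bigr)^{m_j-1}.
\end{equation}
\end{itemize}
The choice of sign will not matter.

\begin{proposition}\label{table}
Let $N=6$. Every $v$ is a permutation of a class in the following table. The second column counts the characters that arise from each row.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$v$ & number & Hodge--Tate numbers\\
\hline
$[(0,0,0,0,0,0)]$ & $1$ & $\{0,1,2,3,4\}$\\
$[(0,0,0,0,1,5)]$ & $30$ & $\{1,2,3\}$\\
$[(0,0,0,0,2,4)]$ & $30$ & $\{1,2,3\}$\\
$\pm[(0,0,0,1,1,4)]$ & $120$ & $\{1,2,3\}$\\
$[(0,0,1,1,2,2)]$ & $90$ & $\{1,2,3\}$\\
$\pm[(0,0,0,1,2,3)]$ & $240$ & $\{1,2\}$ or $\{2,3\}$\\
\hline
$[(0,0,2,2,4,4)]$ & $30$ & $\{2,2,2\}$\\
$[(0,0,1,3,4,4)]$ & $180$ & $\{2,2\}$\\
$[(0,0,1,3,3,5)]$ & $180$ & $\{2,2\}$\\
$[(0,0,1,2,4,5)]$ & $360$ & $\{2\}$\\
\hline
$[(0,0,0,0,3,3)]$ & $15$ & $\{1,2,2,3\}$\\
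$[(2,2,2,4,4,4)]$ & $20$ & $\{1,2,2,3\}$\\
\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
An $S_6$-orbit is determined by the function $j\mapsto m_j$ up to translation, so the listed orbits are distinct. The size of an orbit is $6!/\prod m_j!$, divided by the number of translations that fix this function. That number is $3$ for $(0,0,2,2,4,4)$ and $1$ otherwise. The sizes add up to $1296=6^4$, the order of $\Gamma$, so the list is complete.

The last column follows from Katz's rule. For example, the relevant representatives of $[(0,0,0,0,3,3)]$ are
$$(1,1,1,1,4,4),\quad(2,2,2,2,5,5),\quad(4,4,4,4,1,1),\quad(5,5,5,5,2,2),$$
with sums $12,18,18,24$. As a check, the ranks add up to $2605$, the primitive middle Betti number of a sextic fourfold.
\end{proof}

For $N=3$ the only nonzero piece has Hodge--Tate numbers $\{0,1\}$. For $N=4$ the orbits of $(0,0,0,0)$, $(0,0,1,3)$ and $(0,0,2,2)$ give $\{0,1,2\}$, $\{1\}$ and $\{1,1\}$. For $N=5$ the nonzero pieces give $\{0,1,2,3\}$ or $\{1,2\}$; see \cite[Propositions 2 and 3]{bl}. So the next proposition covers everything in degree at most six, except for the last two rows of the table.

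\begin{proposition}\label{easy}
Let $k\supset\Q(\mu_d)$ be a CM field, let $z\in k^+-\{0,1\}$, and let $\chi$ be a character of $G_k$ of order dividing $d$. Suppose that the Hodge--Tate numbers of $\Prim_v$ are distinct at every embedding, or that they equal $n/2$ at every embedding. Then $\Prim_{v,z}\otimes\chi$ satisfies \textup{(HW)}.
\end{proposition}

\begin{proof}
In the first case we check the hypothesis of Theorem \ref{PT}. If $k$ is totally real, then $d\le2$. The cup product is then a perfect $(-1)^n$-symmetric pairing on $\Prim_{v,z}\otimes\chi$ with multiplier $\eps_l^{-n}$, as required.

If $k$ is imaginary, let $c\in G_{k^+}$ be a complex conjugation. It maps $\Prim_{v,z}$ to $\Prim_{-v,z}$, so $\langle x,x'\rangle=x\cup cx'$ is a perfect pairing on $\Prim_{v,z}$. It satisfies $\langle\sigma x,c\sigma c\,x'\rangle=\eps_l^{-n}(\sigma)\langle x,x'\rangle$. It is symmetric, because $\eps_l^{-n}(c)$ and the sign of the cup product both equal $(-1)^n$. Twisting by $\chi$ changes the multiplier by the composite of $\chi$ with the transfer, which is a character of $G_{k^+}$ trivial on complex conjugations. So the system is totally odd and polarizable.

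In the second case we use the family (\ref{dwork}) over $\A^1-\mu_N$. The sum of the conjugates of its $v$-eigensheaf underlies a polarized variation of integral Hodge structure of type $(n/2,n/2)$. The polarization is definite, so the geometric monodromy group is finite. The fibre at $t=0$ is a sum of algebraic characters of $G_{\Q(\mu_N)}$ \cite{weil}. After twisting by $\eps_l^{n/2}$ these have all Hodge--Tate numbers zero, and hence finite order. The twisted sheaf therefore has finite arithmetic monodromy, and $\Prim_{v,z}\otimes\chi$ is a Tate twist of an Artin representation.
\end{proof}

\section{The two remaining pieces}

We first recall a construction of Ribet \cite[\S6]{ribet}. Let $K$ be a field of characteristic zero. A \emph{$K$-curve} is an elliptic curve $E$ over a finite extension of $K$, together with a locally constant family of isogenies $f_\sigma:{}^\sigma E\to E$ over $\bar K$, for $\sigma\in G_K$. We require that $f_1$ be the identity and that
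$$\kappa(\sigma,\tau)=f_\sigma\circ{}^\sigma f_\tau\circ f_{\sigma\tau}^{-1}$$
lie in $\Q^\times$. The latter is automatic if $E$ has no complex multiplication. The operators $\Phi_\sigma=f_\sigma\circ\sigma$ on the rational Tate module define a homomorphism $G_K\to\PGL_2(\Q_l)$, and
\begin{equation}\label{det}
\det\Phi_\sigma=\deg(f_\sigma)\,\eps_l(\sigma).
\end{equation}

Let $K$ be a number field. By a theorem of Tate, $\kappa$ is the coboundary of a locally constant function $\beta:G_K\to\Qbar^\times$. Let $r_E$ be the dual of the representation $\sigma\mapsto\beta(\sigma)^{-1}\Phi_\sigma$. If $\sigma$ is an arithmetic Frobenius at a good place, then $\Phi_\sigma$ is induced by an endomorphism of the reduction of $E$, so $r_E$ is a system. It agrees with $H^1(E)$ on an open subgroup. In particular it has Hodge--Tate numbers $\{0,1\}$ and is pure at every finite place.

We have $\det r_E=\psi\eps_l^{-1}$, where $\psi(\sigma)=\beta(\sigma)^2/\deg f_\sigma$ has finite order. For a complex conjugation $c$, the operator $\Phi_c$ comes from an orientation-reversing endomorphism of $E(\C)$, so it is not scalar. Thus $r_E$ is totally odd and $\psi$ is totally even.

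If $K$ is an \'etale quadratic algebra over $F$, we write $\As(r_E)$ for the tensor induction of $r_E$ to $G_F$. When $K=F\times F$, a $K$-curve means a pair of $F$-curves, and $\As(r_E)$ is the tensor product of their systems.

\begin{proposition}\label{asai}
Let $N=6$, let $F$ be a number field, and let $z\in F-\{0,1\}$. Take either
\begin{itemize}
\item[(a)] $v=[(0,0,0,0,3,3)]$, $d=2$ and $u=z$; or
\item[(b)] $v=[(2,2,2,4,4,4)]$, $d=3$ and $u=1/z$.
\end{itemize}
Put $K=F[y]/(y^2-1+u)$. There are a $K$-curve $E$ and a finite order character $\chi$ of $G_{F(\mu_d)}$ such that, up to semisimplification,
$$\Prim_{v,z}\cong\As(r_E)|_{G_{F(\mu_d)}}\otimes\chi\eps_l^{-1}.$$
\end{proposition}

\begin{proof}
By Chebotarev's theorem it suffices to treat one pair $(l,\iota)$. We take $l=5$, so that $3$ is not a square in $\Q_l$. Let $S=\A^1_\Q-\{\pm1\}$, with coordinate $y$. In each case we construct a homomorphism $P:\pi_1(S)\to\PGL_2(\Q_l)$ whose value at any $K$-point comes from a $K$-curve. We also construct a lift $\cL$ of $P$ to $\SL_2(\Qbar_l)$ on the topological fundamental group of $S(\C)$. We write $g_1,g_{-1},g_\infty$ for the local monodromies of $\cL$.

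\emph{Step 1: the curve in case} (a). Consider
$$E_\xi:\ Z^2+3XZ+\xi Z=X^3,\qquad(1-2\xi)^2=\frac{y-1}{y+1}.$$
The second equation defines an \'etale double cover of $S$. The points $\xi=0,1$ lie over $y=\infty$, the point $\xi=1/2$ lies over $y=1$, and $\xi=\infty$ lies over $y=-1$. The discriminant of $E_\xi$ is $27\xi^3(1-\xi)$, and the singular fibres at $\xi=0,1,\infty$ have types $\mathrm I_3,\mathrm I_1,\mathrm{IV}^*$. The point $(0,0)$ has order $3$, and
$$j(E_\xi)=\frac{27(9-8\xi)^3}{\xi^3(1-\xi)},\qquad
j\bigl(E_\xi/\langle(0,0)\rangle\bigr)=\frac{27(1+8\xi)^3}{\xi(1-\xi)^3}=j(E_{1-\xi}).$$
So the generic fibre is a $\Q(y)$-curve, with $\deg f_\sigma$ equal to $1$ or $3$ according as $\sigma$ fixes $\xi$ or not. By good reduction, the isogenies extend over a finite \'etale cover of $S$. They therefore specialize to every point, with $\kappa$ still rational, and we obtain $P$.

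The image under $P$ of a loop around $y=\infty$ is a nontrivial unipotent. By (\ref{det}), the images of loops around $y=1$ and $y=-1$ have determinant $3$ modulo squares, so they do not have odd order. Their squares are the projective monodromies at $\xi=1/2$ and $\xi=\infty$, which have orders $1$ and $3$. The two images therefore have orders $2$ and $6$. The topological fundamental group is free, so we can choose $\cL$ with $g_\infty$ unipotent. Then $g_1$ has eigenvalues $i,-i$, and $g_{-1}$ has eigenvalues $e(1/12),e(-1/12)$ up to a common sign.

\emph{Step 2: the curve in case} (b). Consider
$$Z^2=X^3-3(\theta^2-1)X+2\theta(\theta^2-1),\qquad\theta=\frac{y+3}{y-1}.$$
The discriminant is $-1728(\theta^2-1)^2$, so this is an elliptic curve over $S$. Its fibres at $y=1,-1,\infty$ have types $\mathrm I_2^*,\mathrm{II},\mathrm{II}$. We take $\cL$ to be its Tate module and $P$ the projectivization. Then $-g_1$ is a nontrivial unipotent, while $g_{-1}$ and $g_\infty$ have characteristic polynomial $T^2-T+1$.

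\emph{Step 3: geometric comparison.} The map $u=1-y^2$ makes $S-\{0\}$ an \'etale double cover of $\A^1-\{0,1\}$. Let $\As(\cL)$ be the tensor induction along this cover. Its monodromy at $u=0$ is conjugate to $g_1\otimes g_{-1}$. Since $\cL$ is unramified at $y=0$, its monodromy at $u=1$ is $x\otimes x'\mapsto x'\otimes x$, which is a reflection. At $u=\infty$ it is $x\otimes x'\mapsto g_\infty x'\otimes x$, with characteristic polynomial $\det(T-g_\infty)(T^2-1)$. So the characteristic polynomials are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $u=0$ & $u=\infty$\\
\hline
(a) & $T^4+T^2+1$ & $(T-1)^3(T+1)$\\
(b) & $(T^2+T+1)^2$ & $(T^2-T+1)(T^2-1)$\\
\hline
\end{tabular}
\end{center}
These agree with (\ref{katz}), since $u=z$ in case (a) and $u=1/z$ in case (b). In each row the two polynomials are coprime, and their sets of roots are stable under inversion. By Levelt's theorem \cite[Proposition 3.3 and Theorem 3.5]{bh}, a local system with these data and a pseudoreflection at $1$ is irreducible and unique up to isomorphism. Hence $\As(\cL)\cong\cH$.

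It follows that $\cL$ is irreducible. Its monodromy contains a nontrivial unipotent, so it is Zariski dense in $\SL_2$. The projective monodromies at $y=1$ and $y=-1$ have different orders, so $P$ is not geometrically conjugate to its pullback under $y\mapsto-y$. By Goursat's lemma, the Zariski closure of the projective monodromy of $\As(\cL)$ contains $\PGL_2\times\PGL_2$.

\emph{Step 4: arithmetic comparison.} Let $\rho_1,\rho_2:\pi_1(U_{\Q(\mu_d)})\to\PGL_4(\Qbar_l)$ be the projectivization of $\Prim_v$ and the tensor induction of $P$. Let $H$ be the geometric fundamental group of the cover $t^6=z$. It is a normal subgroup, and by Step 3 we may conjugate so that $\rho_1=\rho_2$ on $H$. The Zariski closure of $\rho_2(H)$ contains $\PGL_2\times\PGL_2$, whose centralizer in $\PGL_4$ is trivial. For every $\gamma$, the element $\rho_1(\gamma)^{-1}\rho_2(\gamma)$ centralizes $\rho_2(H)$. Therefore $\rho_1=\rho_2$.

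Specializing at $z$ gives $\Prim_{v,z}\cong\As(r_E)\otimes\chi\eps_l^{-1}$ for a continuous character $\chi$ of $G_{F(\mu_d)}$. This character is Hodge--Tate, because it embeds in a tensor product of Hodge--Tate representations. Comparing $\{1,2,2,3\}$ with $\{0,1,1,2\}$ shows that its Hodge--Tate numbers are zero. So it has finite order.
\end{proof}

\section{Potential modularity and the $L$ functions}

Let $E$ be a $K$-curve. We call $r_E$ \emph{modular} if there is an isobaric automorphic representation $\pi$ of $\GL_2(\A_K)$ such that $r_E$ and $\pi\otimes|\det|^{-1/2}$ have the same parameter at every place. If $E$ has no complex multiplication we also require $\pi$ to be cuspidal. The condition at infinity says that $\pi$ has weight $0$.

To descend modularity we need Galois representations for forms with arbitrary central character. We use cyclic base change and descent \cite{ac} freely.

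\begin{lemma}\label{galois}
Let $F$ be totally real, let $[K:F]\le2$, and let $\pi$ be a cuspidal representation of $\GL_2(\A_K)$ of weight $0$. For each $(l,\iota)$ there is a semisimple representation $\rho_\pi:G_K\to\GL_2(\Qbar_l)$ such that
$$\iota\WD(\rho_\pi|_{G_{K_\fw}})^{\mathrm{ss}}\cong\rec(\pi_\fw\otimes|\det|^{-1/2})^{\mathrm{ss}}$$
for every finite place $\fw\nmid l$.
\end{lemma}

\begin{proof}
For $K$ totally real see \cite[Theorem 2.1.1]{blggt}, so assume that it is not. If the central character $\omega$ of $\pi$ is trivial, the statement is \cite[Theorem 2.7.3]{bcgp}. By twisting, it holds whenever $\omega$ is a square.

In general $\omega$ has finite order and is totally even. The obstruction to a square root is a class in $H^2(G_K,\pm1)=\mathrm{Br}(K)[2]$. Its invariants vanish outside a finite set $\Sigma$ of finite places, which we take to be stable under $\Gal(K/F)$. The class dies in any extension whose local degrees above $\Sigma$ are all even.

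Consider the totally real quadratic extensions $M/F$ such that no place of $\Sigma$ splits in $KM$ and $\pi$ stays cuspidal over $KM$. The last condition excludes at most three fields $KM$. For each $M$, the base change of $\pi$ has a Galois representation $\rho_M$. By Chebotarev's theorem the $\rho_M$ are invariant under $\Gal(KM/K)$ and agree over composita. By weak approximation, each finite place outside $\Sigma$ splits in infinitely many of the $KM$. The patching lemma \cite{sorensen} now gives a semisimple $\rho_\pi$ that restricts to every $\rho_M$. It has the required property outside $\Sigma$.

Let $\fw\in\Sigma$ be prime to $l$, and let $g\in W_{K_\fw}$. Since $K_\fw^\times/K_\fw^{\times2}$ is not cyclic, $g$ fixes some quadratic extension $K'_\fw$ of $K_\fw$. Choose a totally real quadratic $M_1/F$ with $M_1\otimes F_\fv\cong K\otimes F_\fv$ for all $\fv$ below $\Sigma$. Both $KM_1/K$ and $KM_1/M_1$ are split above these $\fv$. So we can choose a totally real quadratic $M_2/M_1$, split at no place above these $\fv$, such that $KM_2$ has completion $K'_\fw$ at some place above $\fw$. We may keep $\pi$ cuspidal at both stages. The lemma holds over $KM_2$, and by Chebotarev's theorem the representation it gives is the restriction of $\rho_\pi$. Hence $g$ has the same trace on both sides of the asserted isomorphism. As $g$ was arbitrary, this proves the lemma.
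\end{proof}

\begin{lemma}\label{descent}
Let $F$ and $K$ be as in Lemma \ref{galois}, and let $E$ be a $K$-curve without complex multiplication.
\begin{enumerate}
\item If $r_E\cong\rho_\pi$ for some $\pi$ and one pair $(l,\iota)$, then $r_E$ is modular.
\item If $r_E$ is modular over $KF'$, where $F'/F$ is a totally real solvable Galois extension, then $r_E$ is modular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Chebotarev's theorem the isomorphism holds for all $(l,\iota)$. So at each finite place the two parameters have the same semisimplification. If this is not of the form $\lambda\oplus\lambda|\cdot|$, both monodromy operators vanish. If it is of this form, both are nonzero, because $r_E$ is pure and $\pi$ is generic.

(2) We may assume that $KF'/K$ is cyclic of prime degree. By strong multiplicity one, the form over $KF'$ is Galois invariant, so it descends to a cuspidal $\pi$ over $K$. The infinite places split in $KF'/K$, so $\pi$ has weight $0$. The representations $\rho_\pi$ and $r_E$ agree on $G_{KF'}$ and are irreducible there. They therefore differ by a character of $\Gal(KF'/K)$. Twist $\pi$ and apply (1).
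\end{proof}

By a \emph{weight two form} over a totally real field $F$ we mean a cuspidal representation $\Pi$ of $\GSp_4(\A_F)$ of parallel weight $2$ and central character $|\cdot|^2$. We write $\rho_{\Pi,p}$ for its $p$-adic representation.

\begin{theorem}[Theorem 8.4.1 of \cite{bcgp}]\label{lifting}
Let $p>2$ split completely in $F$, and let $\rho:G_F\to\GSp_4(\Qbar_p)$ be continuous and unramified almost everywhere. Suppose that:
\begin{enumerate}
\item $\rho$ has multiplier $\eps_p^{-1}$ and is pure at every finite place;
\item $\bar\rho$ is vast and tidy;
\item $\rho$ is $p$-distinguished weight $2$ ordinary at each place above $p$;
\item $\bar\rho\cong\bar\rho_{\Pi,p}$ for a weight two form $\Pi$ which is ordinary above $p$, with $\rho_{\Pi,p}$ pure at every finite place.
\end{enumerate}
Then $\rho\cong\rho_{\Pi',p}$ for a weight two form $\Pi'$, and local-global compatibility holds at the finite places prime to $p$.
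\end{theorem}

The following sufficient conditions are all that we need. Purity holds if $\rho$ agrees on an open subgroup with $H^1$ of an abelian variety \cite[Proposition 2.8.1]{bcgp}. Condition (3) holds if $\rho$ is locally $H^1$ of a principally polarized abelian surface with good ordinary reduction, whose two unit roots are distinct modulo $p$. Finally, put
$$D_p=\{(g,g')\in\GL_2(\F_p)^2:\det g=\det g'\}.$$
Suppose that $p>5$ and that $\bar\rho$ is induced from a representation $\bar r$ with determinant $\bar\eps_p^{-1}$, over a quadratic extension unramified at $p$. If $\bar r$ and its conjugate together have image $D_p$, then (2) holds \cite[Lemma 7.5.22]{bcgp}.

\begin{proposition}\label{potmod}
Let $F$ be totally real, let $K$ be an \'etale quadratic $F$-algebra, and let $E$ be a $K$-curve. There is a finite totally real Galois extension $F'/F$ such that $r_E$ is modular over $K\otimes_FF''$ for every intermediate field $F''$ with $F'/F''$ solvable.
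\end{proposition}

The switch between two primes in Steps 2--5 follows \cite[\S9.2]{bcgp}.

\begin{proof}
\emph{Step 1: reductions.} If $E$ has complex multiplication, then $r_E$ is a sum of two distinct characters on an open normal subgroup. So it is a sum of two algebraic Hecke characters, or is induced from one. It is then modular over every finite extension, and we may discard such curves.

If $K$ is split or totally real, we have one or two irreducible, regular, totally odd systems of rank two over a totally real field. By \cite[Theorem 5.4.1]{blggt} they become automorphic over a common totally real field which is Galois over $F$. Lemma \ref{descent} finishes this case.

So let $K$ be a field which is not totally real, and let $\sigma\in G_F-G_K$. If ${}^\sigma E$ is isogenous to $E$ over $\Qbar$, then $E$ can be made into an $F$-curve. By Schur's lemma, $r_E$ is a finite order twist of the restriction of its system. The previous case and quadratic base change then apply.

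We may thus assume that $E$ and ${}^\sigma E$ are not isogenous over $\Qbar$. By Lemma \ref{descent}, it is enough to prove modularity over $KF'$ for one totally real Galois extension $F'/F$.

\emph{Step 2: two primes.} The character $\psi$ is totally even. As in the proof of Lemma \ref{galois}, it becomes a square over $K_1=KF_1$ for some totally real quadratic $F_1/F$. Over $K_1$ we modify $\beta$ by a character, and obtain a twist $r$ of $r_E$ with determinant $\eps_l^{-1}$. Take $\sigma\in G_{F_1}-G_{K_1}$ and put $E'={}^\sigma E$. Fix a totally real quadratic extension $F_2/F_1$. Let $L/\Q$ be a finite Galois extension containing $K_1F_2$ and the values of $\beta$, over which $E$ and its isogenies are defined, and such that $r|_{G_L}=H^1(E)$.

By \cite[\S6]{serre2} and Faltings's isogeny theorem, the image of $G_L$ on $T_lE\times T_lE'$ is open in the group of pairs with equal determinant. For large $l$ its reduction is $D_l$. Let $a_\fw$ and $a'_\fw$ be the Frobenius traces of $E$ and $E'$. By Chebotarev's theorem, the places $\fw$ of $L$ with
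$$a_\fw\,a'_\fw\,(a_\fw-a'_\fw)=0$$
have density zero. Using the Hasse bound, we can therefore choose distinct large primes $p$ and $q$ with the following properties.
\begin{itemize}
\item Both split completely in $L$.
\item At each place above $pq$, the curves $E$ and $E'$ have good ordinary reduction, and their unit roots are distinct modulo the residue characteristic.
\item The image of $G_L$ on $E[p]\times E'[p]$ is $D_p$, and $p$ divides none of the degrees $\deg f_\tau=\beta(\tau)^2$.
\end{itemize}
A $p$-adic member of $r$ preserves $H^1(E,\Z_p)$. Inducing it gives
$$\rho:G_{F_1}\to\GSp_4(\Z_p)$$
with multiplier $\eps_p^{-1}$. The restriction of $\rho$ to $G_L$ is $H^1(E\times E',\Z_p)$ with the product polarization. So $\rho$ satisfies conditions (1)--(3) of Theorem \ref{lifting}.

\emph{Step 3: an auxiliary surface.} For each place $\fv\mid pq$ of $F_1$, fix a place of $L$ above it. This makes $E$ and $E'$ into curves over $F_{1,\fv}$. Apply Hilbert irreducibility with weak approximation \cite{e} to the restriction of scalars, from $F_2$ to $F_1$, of the family of Weierstrass equations. We obtain an elliptic curve $C/F_2$, with conjugate $C'$, such that:
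\begin{itemize}
\item $G_{F_2}$ has image $\GL_2(\F_3)$ on $C[3]$ and image $D_q$ on $C[q]\times C'[q]$;
\item at the two places above each $\fv\mid pq$, the curve $C$ is so close to $E$, respectively $E'$, that it has the same reduction and the same $pq$-torsion with its Weil pairing.
\end{itemize}
Let $B=\Res_{F_2/F_1}C$, with its natural principal polarization.

\emph{Step 4: linking $B$ to $\rho$.} Let $\cM/F_1$ be the moduli space of principally polarized abelian surfaces $A$ with symplectic isomorphisms
$$H^1(A,\F_p)\cong\bar\rho,\qquad H^1(A,\F_q)\cong H^1(B,\F_q).$$
It is a twist of the Siegel threefold of full level $pq$, so it is smooth and geometrically connected. At each $\fv\mid pq$ the surface $B$ gives a point of $\cM$, and the nearby points have good ordinary reduction. The surface $B$ also gives a point at each real place. Indeed, an involution with multiplier $-1$ has two Lagrangian eigenspaces, so any two such involutions are conjugate under $\Sp_4(\F_p)$.

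Moret-Bailly's theorem \cite[Proposition 3.1.1]{blggt} gives an extension $F'/F_1$ and a point $A\in\cM(F')$ with these properties:
\begin{itemize}
\item $F'$ is totally real and Galois over $F$, and $p$ and $q$ split completely in it;
\item $F'$ is linearly disjoint over $F_1$ from the compositum of $L$ and the fields cut out by $\bar\rho$ and $B[3q]$;
\item $A$ has good ordinary reduction above $pq$.
\end{itemize}
In particular, the residual images above are unchanged over $F'$.

\emph{Step 5: modularity of $\rho$.} The field $F_2F'$ is totally real, and $C[3]$ is absolutely irreducible over $F_2F'(\mu_3)$. So $C$ is modular over $F_2F'$ \cite[Theorem 3]{flhs}. The theta lift \cite[Theorem 8.6]{roberts} then gives a weight two form over $F'$ attached to $H^1(B)$. It is ordinary above $q$, because $C$ has good ordinary reduction there.

Above $q$, the unit roots of $A$ are congruent to those of $B$, so they are distinct modulo $q$. Theorem \ref{lifting} at the prime $q$ shows that $A$ comes from a weight two form. Above $p$ this form is unramified, with the Satake parameters of $A$, so it is ordinary. Theorem \ref{lifting} at the prime $p$ now shows that $\rho|_{G_{F'}}$ comes from a weight two form.

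\emph{Step 6: return to $\GL_2$.} Put $K'=KF'$, and now take $\sigma\in G_{F'}-G_{K'}$. Since $\rho|_{G_{F'}}$ is irreducible, our form transfers to a cuspidal representation of $\GL_4(\A_{F'})$ \cite[\S2.9]{bcgp}. In the unitary normalization, its parameter at each real place is two copies of $\Ind_{\C^\times}^{W_{\mathbb R}}(x/\bar x)^{1/2}$. By strong multiplicity one it is invariant under the quadratic character of $K'/F'$. So it is induced from a cuspidal representation $\pi$ of $\GL_2(\A_{K'})$, and $(\pi\boxplus\pi^\sigma)\otimes|\det|^{-1/2}$ matches $r\oplus r^\sigma$ almost everywhere.

The parameters at infinity show that the central character of $\pi$ is algebraic. Let $\omega$ be the corresponding $p$-adic character. By Chebotarev's theorem, for every $g\in G_{K'}$ the number $\omega(g)$ is an eigenvalue of $g$ on
$$\textstyle\bigwedge^2(r\oplus r^\sigma)\otimes\eps_p=1\oplus1\oplus(r\otimes r^\sigma\otimes\eps_p).$$
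Let $g$ vary in a coset of the commutator subgroup. The image of that subgroup is Zariski dense in $\SL_2\times\SL_2$. So no number is an eigenvalue on the last summand throughout the coset, while $\omega(g)$ is constant on it. Hence $\omega=1$.

It follows that $\pi$ has weight $0$ at the complex places of $K'$ as well as at the real ones. Lemma \ref{galois} gives $\rho_\pi\oplus\rho_\pi^\sigma\cong r\oplus r^\sigma$. After replacing $\pi$ by $\pi^\sigma$ if necessary, we have $\rho_\pi\cong r|_{G_{K'}}$. By Lemma \ref{descent}, $r$ is modular over $K'$, and so is its twist $r_E$.
\end{proof}

\begin{corollary}\label{asaiHW}
Let $k$ be a CM field, let $K$ be an \'etale quadratic algebra over $F=k^+$, and let $E$ be a $K$-curve. For every finite order character $\chi$ of $G_k$, the system $W=\As(r_E)|_{G_k}\otimes\chi$ satisfies \textup{(HW)}.
\end{corollary}

\begin{proof}
Take $F'$ from Proposition \ref{potmod}. As $F'$ is totally real, $\Gal(kF'/k)=\Gal(F'/F)$. Brauer's theorem gives intermediate fields $F_j$ with $F'/F_j$ solvable, characters $\chi_j$ of $\Gal(F'/F_j)$ and integers $n_j$ such that, as virtual representations,
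\begin{equation}\label{brauer}
W=\sum_jn_j\Ind_{G_{kF_j}}^{G_k}W_j,\qquad W_j=W|_{G_{kF_j}}\otimes\chi_j .
\end{equation}
The system $r_E$ is modular over $K\otimes_FF_j$. If this algebra is a field, apply the Asai transfer to $\GL_4$ \cite{kr}. If it is split, apply the tensor product transfer \cite{ram}. Both are compatible with the local Langlands correspondence at every place. After base change to $kF_j$ and twisting, we obtain an isobaric representation of $\GL_4(\A_{kF_j})$ with the same parameters as $W_j$ at all places. By Godement--Jacquet, $W_j$ satisfies (HW).

The Weil--Deligne representations of $W$ are pure, because purity can be tested over a finite extension. Their semisimplifications are independent of $(l,\iota)$ by (\ref{brauer}). This proves condition (1) of (HW). Completed $L$ functions and global $\varepsilon$ factors are invariant under induction. So $\Lambda(W,s)=\prod_j\Lambda(W_j,s)^{n_j}$, and condition (2) follows.
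\end{proof}

\begin{theorem}\label{main}
Let $3\le N\le6$, and let $F$ be a totally real or CM field. Let $Y/F$ be the hypersurface \textup{(\ref{general})}, and suppose that $z$ lies in $F^+$. Then $H^i(Y)$ satisfies \textup{(HW)} for every $i$.
\end{theorem}

\begin{proof}
Only the primitive cohomology needs attention. If $b=0$, its eigenspaces under $\mu_N^N$ have dimension at most one. It is then a sum of representations induced from algebraic Hecke characters \cite{weil}.

If $b\neq0$, it suffices by (\ref{decomp}) to treat each $\Prim_{v,z}\otimes\chi_v$ over the CM field $k=F(\mu_d)$. For the last two rows of the table in Proposition \ref{table}, apply Proposition \ref{asai} over $k^+$ and then Corollary \ref{asaiHW}. All the other pieces are covered by Proposition \ref{easy}.
\end{proof}

\begin{corollary}
Let $F$ be totally real, and let $t\in F$ with $t^6\ne1$. The zeta function of the fourfold
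$$X_1^6+\dots+X_6^6=6t\,X_1\cdots X_6$$
has meromorphic continuation to $\C$. Its completion satisfies the expected functional equation under $s\mapsto5-s$.
\end{corollary}

\begin{proof}
Take the alternating product of the $\Lambda(H^i,s)$ and use Poincar\'e duality.
\end{proof}

\section{Concluding remarks}

\subsection{Degrees above six}
One would like Theorem \ref{main} for every $N$. In degree six, the repeated Hodge--Tate number disappears when we pass from $\mathrm{SO}_4$ to the two factors of its double cover. The next result shows that no change of representation has this effect in any larger degree. The character used is the dual of the one in \cite[\S5.2]{bl}.

\begin{proposition}
Let $N\ge7$ and $v=[(0,\dots,0,2,2,N-4)]$. Then $\Prim_v$ has Hodge--Tate numbers $\{1,2,\dots,N-4,N-4\}$, and the Zariski closure of its geometric monodromy group contains $\SL_{N-3}$.
\end{proposition}

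\begin{proof}
The representatives without a zero entry are $v+(m,\dots,m)$ with $m\not\equiv0,4,N-2$. They give the Hodge--Tate number $m$ for $1\le m\le3$, the number $m-1$ for $5\le m\le N-3$, and the number $N-4$ for $m=N-1$.

The local system $\cH$ is irreducible, and its monodromy at infinity has one Jordan block for each eigenvalue \cite[\S3]{bh}. By (\ref{katz}), a power of this monodromy is unipotent with a block of size $N-4>(N-3)/2$. By Clifford's theorem, the identity component $G$ of the algebraic monodromy group therefore acts irreducibly. It is normalized by a pseudoreflection, so its derived group is special linear, special orthogonal or symplectic \cite[\S6]{bh}. At a Hodge generic point, the Hodge cocharacter normalizes $G$ \cite[Theorem 1]{andre}. In the orthogonal and symplectic cases the Hodge--Tate numbers would then be symmetric about their mean, and they are not.
\end{proof}

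The Hodge cocharacter of this piece centralizes a root subgroup $\SL_2$ of $\SL_{N-3}$. So it has a repeated weight in every algebraic representation on which $\SL_{N-3}$ acts nontrivially. Extending our method to $N\ge7$ would call for lifting theorems in irregular weight for unitary groups.

\subsection{Parameters that are not totally real}
Proposition \ref{asai} holds over any number field. The assumption that $z$ is totally real is used in two places. It provides the polarization in Proposition \ref{easy}, and it makes $K$ quadratic over a totally real field. For a general $z$ in a CM field, the same approach would need potential modularity of $K$-curves over quadratic extensions of CM fields, which we do not prove.

\end{document}
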